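# The dynamical structure factor of unstable disordered solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without approximations, the long-wavelength line shape of a harmonic lattice whose independent random springs may be negative. The distributions treated include every Gaussian of positive mean and all sufficiently dilute smooth defects, in any dimension $D\ge2$. Whenever the density of spring constants is positive at zero, we prove that the dynamical structure factor becomes a Lorentzian, whose width in energy is a strictly positive multiple of $p^2$. The single-defect formula is exact to first order in the defect concentration $\rho$. For dilute, weakly negative springs, that formula and the coherent potential approximation both give a vanishing coefficient. The true coefficient is asymptotic to $C\rho^{2D}$ with $C>0$.

---

The instantaneous configurations of a supercooled liquid support sound-like excitations, although their dynamical matrix has negative eigenvalues. The simplest model with both features is a lattice of random springs of either sign, used in Ref. [1] to discuss the Boson peak. Martín-Mayor, Parisi and Verrocchio [2] studied it in the single-defect approximation and in the coherent potential approximation (CPA). They found that, once the solid is unstable, the Rayleigh width $p^{D+2}$ in energy is replaced by $p^2$. Their simulations also indicated that the CPA misses this behaviour when the negative springs are weak. Later treatments of the unstable phase also rest on effective media [3,4]. Rigorous work on long waves [5], the averaged propagator [6,7] and dilute expansions [8] assumes ellipticity. Homogenization with coefficients of both signs has been proved for periodic media under suitable conditions [9]. Absorption by lossless random components is known from planar duality [10] and for high-contrast resonators [11]. To our knowledge, the prediction of Ref. [2] has not been proved in $D\ge2$ for any distribution of finite variance. Here we prove it for a large class of distributions, obtain the whole limiting line shape, and find the order of the damping that both approximations miss.

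Consider a periodic lattice of side $L$ and volume $V=L^D$, with $D\ge2$. For a link $e=(x,j)$ put $\nabla_eu=[u(x+\hat\jmath)-u(x)]/\sqrt2$. The dynamical matrix is
$$
\mathcal H=\nabla^*K\nabla ,
$$
where the springs $K_e$ are independent with law $\mu$. In Ref. [2] they are written $1+\alpha_e$. The crystal $\mathcal H^0=\nabla^*\nabla$ has normalized plane waves $|p\rangle$ as eigenvectors, with energies $E_0(p)=\sum_j(1-\cos p_j)$. For $p\neq0$, the structure factor $S$ and the effective stiffness $\Gamma_L$ are defined by
$$
G(p,z)=\overline{\langle p|(z-\mathcal H)^{-1}|p\rangle}=\int\frac{S(p,dE)}{z-E}=\frac1{z-E_0(p)\,\Gamma_L(p,z)} . \tag{1}
$$
The overline denotes the disorder average. The *long-wavelength limit* means $p\to0$ and $z\to0$, with $z\ne0$ and $\pi/4\le\arg z\le3\pi/4$. This forces $L\to\infty$, but no other relation among $p$, $z$ and $L$ is imposed. It therefore covers both the lowest mode of a finite sample and the thermodynamic limit. Below, $z$ lies in this sector unless we set $z=0$.

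We make two assumptions.

(a) $\mu=\mu_0+h(k)\,dk$, where $h\ge0$ is a Schwartz function and $\mu_0\ge0$ is an arbitrary measure carried by a compact subset of $(0,\infty)$.

(b) The mean spring is positive, and $\int k\,(k-t)^{-2}d\mu(k)\in(0,+\infty]$ at every real $t$ with $h(t)=0$.

Our results are the following.

* **Theorem 1.** *Under (a) and (b), $\Gamma_L(p,z)$ converges in the long-wavelength limit to a constant $\Gamma=c-i\gamma$ with $\gamma\ge0$. If $h(0)>0$, then $\gamma>0$, and for all $x_1<x_2$*
$$
\lim_{p\to0}\int_{x_1E_0(p)}^{x_2E_0(p)}S(p,dE)=\frac1\pi\int_{x_1}^{x_2}\frac{\gamma\,dx}{(x-c)^2+\gamma^2}. \tag{2}
$$

* **Theorem 2.** *Let $\mu=(1-\rho)\delta_1+\rho\mu_1$, where $\mu_1$ satisfies (a) with smooth part $h_1$. There is $\rho_0>0$ such that (b) holds and $\Gamma(\rho)$ is $C^\infty$ on $[0,\rho_0]$, with*
$$
\Gamma=1+\rho\Big[D-D^2\!\int\frac{d\mu_1(k)}{k-1+D-i0}\Big]+O(\rho^2),\qquad \gamma=\pi D^2h_1(1-D)\,\rho+O(\rho^2). \tag{3}
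$$
*Moreover, there is $\kappa_D>0$, depending only on $D$, such that if $\mu_1$ is carried by $[-\kappa_D,\infty)$ and $h_1(0)>0$, then*
$$
\gamma=C_*\,\rho^{2D}+O(\rho^{2D+1}),\qquad C_*>0 . \tag{4}
$$

If $h$ has no zeros, (b) only asks for a positive mean. Theorem 1 thus applies to Gaussian springs of positive mean and arbitrarily large variance.

It also applies to the flat defect distribution of Ref. [2], if its lower edge is rounded into a Fermi function of any width. In that case every $\rho>0$ giving a positive mean is allowed. Indeed, one can take $h>0$ on $(-\infty,1)$, and $k/(k-t)^2\ge k/t^2$ for $k\le1\le t$.

The proof replaces the real springs by complex ones lying in a disc that avoids the origin, where ellipticity is restored. Moving the disorder into the complex plane goes back to Lloyd's solution for Cauchy disorder [12]. Representing a weight by a positive measure with the same holomorphic moments is an idea from the sign problem [13]. Here the replacement has to be accurate enough to outweigh the degeneration of the ellipticity, uniformly in the volume. A separate argument then gives $\gamma>0$.

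We begin with complex springs, using the expansion of the averaged propagator employed by Bourgain [6].

**Lemma 1.** *Let $\nu,\nu'$ be spring laws on the disc $|k-k_0|\le r|k_0|$, where $r<1$ and $|\arg k_0+\pi/2|\le\pi/4$. Then $\Gamma^\nu_L(p,z)$ has a long-wavelength limit, and, with $\|\cdot\|$ the total variation norm,*
$$
|\Gamma_L^\nu|\le\frac{|k_0|}{1-r},\qquad|\Gamma_L^\nu-\Gamma_L^{\nu'}|\le\frac{C|k_0|}{(1-r)^5}\,\|\nu-\nu'\| . \tag{5}
$$

*Proof.* Write $K=k_0(1+b)$ and $\zeta=-z/k_0$, so that $|b|\le r$ and $\mathrm{Re}\,\zeta\ge0$. The operator $\Pi=\nabla(\mathcal H^0+\zeta)^{-1}\nabla^*$ has norm at most one. For $R=(\mathcal H-z)^{-1}$ and $u=R|p\rangle$, inverting $1+\Pi b$ gives
$$
\|\nabla R\nabla^*\|\le\frac1{|k_0|(1-r)},\qquad\|\nabla u\|\le\frac{\sqrt{E_0}}{|k_0|(1-r)|E_0+\zeta|}. \tag{6}
$$
Let $\mathcal C$ be the operator that subtracts the disorder average. The equation for $u$ gives $\mathcal C\nabla u=-\Pi\mathcal Cb\nabla u$, hence $\nabla u=(1+\Pi\mathcal Cb)^{-1}\nabla\overline u$. Inserting this in the averaged equation, we obtain
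$$
\Gamma_L=k_0\Big[1+\frac1{E_0}\sum_{n\ge0}\overline{\langle p|\nabla^*b\,(-\Pi\mathcal Cb)^n\nabla|p\rangle}\Big]. \tag{7}
$$
After division by $E_0$, the $n$-th term is at most $r^{n+1}$ in modulus. This proves the first bound and reduces convergence to that of each term.

The fields occurring in (7) have the form $e^{ip\cdot x}\tau_xF$, where $\tau_x$ translates the springs and $F$ is a random vector in $\mathbb C^D$. The contraction $\Pi\mathcal C$ acts on $F$ as $\sum_x\chi(x)\tau_x\mathcal CF$, where
$$
\chi(x)=\frac1V\sum_q e^{i(p-q)\cdot x}\frac{w(q)w(q)^*}{E_0(q)+\zeta},\qquad w_j(q)=\frac{e^{iq_j}-1}{\sqrt2}.
$$
Identify the torus with a centred box in $\mathbb Z^D$. The matrix being summed is bounded and converges uniformly away from $q=0$. Thus $\chi$ converges pointwise and, by Parseval's identity, in $\ell^2$. Its limit is the kernel of the projection $\Pi_\infty$ onto gradients.

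If $F$ depends on finitely many springs, independence gives $\|\sum_x\chi(x)\tau_x\mathcal CF\|_{L^2}\le C_F\|\chi\|_{\ell^2}$ for any kernel $\chi$, on the torus and on $\mathbb Z^D$. Approximating by such $F$ and by finitely supported kernels, we see that $F_L\to F$ in $L^2$ implies $\Pi\mathcal CF_L\to\Pi_\infty\mathcal CF$. Each term of (7) is therefore a quadratic form in $w(p)/|w(p)|$ with a convergent matrix. The limiting matrix is invariant under reflections and permutations of the axes, so it is scalar. Convergence follows.

For the second bound, reset one spring $K_e$ to a value $k$ in the disc. By the resolvent identity and (6), $|\nabla_eu|$ grows by a factor of at most $3/(1-r)$. Consequently $\langle p|R|p\rangle$ changes by at most
$$
6|k_0|(1-r)^{-1}|\nabla_eu|\,|\nabla_e\tilde u|,\qquad\tilde u=R|-p\rangle .
$$
Differentiate $G$ along $(1-t)\nu+t\nu'$, use that $\nu'-\nu$ has zero mass, and sum over $e$ with (6). This gives
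$$
|G^\nu-G^{\nu'}|\le\frac{6E_0\|\nu-\nu'\|}{|k_0|(1-r)^3|E_0+\zeta|^2}.
$$
The first bound implies $|1/G|\le\sqrt2\,|k_0||E_0+\zeta|/(1-r)$, and (5) follows from (1). ∎

We now construct the complex laws. For small $\sigma,\theta>0$ put
$$
M_\theta(k)=e^{\sigma\theta}\,\frac{e^{-i\theta}k+i}{e^{-i\theta}k-i},\qquad\Delta_\theta=\{|M_\theta|\le1\},\qquad\Delta_\theta^+=\{|M_\theta|\le e^{\sigma\theta/2}\}.
$$
The larger disc $\Delta_\theta^+$ has centre $-ie^{i\theta}\coth(\sigma\theta/2)$ and lies in the half-plane $\mathrm{Im}(e^{-i\theta}k)\le-\tanh(\sigma\theta/4)$. To *sweep* a law to $\partial\Delta_\theta^+$ means to replace each interior point by its Poisson kernel. Sweeping does not change $G$, because the resolvent is holomorphic in each spring.

**Lemma 2.** *Under (a) and (b), there are $\sigma,\delta,\theta_0>0$ and probability measures $\nu_\theta$ on $\Delta_\theta$, for $0<\theta\le\theta_0$, that converge weakly to $\mu$ as $\theta\to0$. If $\theta'=(1-\delta)\theta$, then $\nu_\theta$ and $\nu_{\theta'}$ are carried by $\{|M_\theta|\le e^{\sigma\theta/4}\}$. After sweeping to $\partial\Delta_\theta^+$, they differ in total variation by $O(\theta^A)$ for every $A$.*

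*Proof.* For real $k$,
$$
\partial_\theta\log|M_\theta(k)|\,\big|_{\theta=0}=\sigma-\frac{2k}{1+k^2}. \tag{8}
$$
Thus, for small $\sigma$ and then small $\theta$, the support of $\mu_0$ is interior to $\Delta_\theta$. Put $m_n(\theta)=\int M_\theta^nh\,dk$. Define $\nu_\theta$ on the circle $M_\theta=e^{i\varphi}$ by the following density with respect to $d\varphi/2\pi$:
$$
\int\frac{1-|M_\theta(k)|^2}{|M_\theta(k)-e^{i\varphi}|^2}\,d\mu_0(k)+\beta_\theta(\varphi),\qquad
\beta_\theta=m_0+2\,\mathrm{Re}\!\!\sum_{1\le n\le1/\theta}\!\!m_n(\theta)e^{-in\varphi}. \tag{9}
$$
Its mass is one. We must show that it is positive.

The image of $h\,dk$ under $M_0$ has a smooth density $\beta_0\ge0$. Its zeros are the points $M_0(t)$ with $t$ in the compact set $Z=\{h=0\}\cup\{\infty\}$. For a Möbius map $T$ near the identity and a smooth $\beta$, repeated integration by parts gives
$$
\Big|\int T(e^{i\varphi})^n\beta(\varphi)\,d\varphi\Big|\le C_A\,n^{-A}\|\beta\|_{C^A}\max_{|y|=1}|T(y)|^n. \tag{10}
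$$
Take $T=M_\theta\circ M_0^{-1}$. Then $m_n$ and its first two derivatives are $O(n^{-A})$ for $n\theta\le1$. Hence $\beta_\theta$ is bounded in every $C^A$, and $\beta_\theta=\beta_0+\theta\dot\beta+O(\theta^2)$ uniformly, with $\dot\beta$ continuous.

At a zero $e^{i\varphi}=M_0(t)$ we have $\beta_0(\varphi')\le C|e^{i\varphi'}-e^{i\varphi}|^2$. Since $|M_0(k)-M_0(t)|^2=4(k-t)^2/[(1+k^2)(1+t^2)]$, it follows that
$$
\sup_{t\in Z}\int\frac{(1+t^2)(1+k^2)}{(k-t)^2}\,h(k)\,dk<\infty. \tag{11}
$$
Sum the Fourier series of $\dot\beta$ by Abel's method, using $\sum_n ny^n=y/(1-y)^2$. The right side equals $-|1-y|^{-2}$ on the unit circle, and (11) justifies dominated convergence. With (8), we find for $t\in Z$
$$
\dot\beta(\varphi)=\int\psi_\sigma(k,t)\,h(k)\,dk,\qquad\psi_\sigma(k,t)=\frac{1+t^2}{(k-t)^2}\Big[k-\frac\sigma2(1+k^2)\Big].
$$

The function $\int\psi_0\,d\mu$ is lower semicontinuous on $Z$: its $h$ part is continuous by this formula, and Fatou's lemma applies to its $\mu_0$ part. It is positive by (b), its value at infinity being the mean spring. So it has a positive lower bound. By (11) and the support condition on $\mu_0$,
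$$
\int\psi_\sigma\,d\mu\ge(1-C\sigma)\int\psi_0\,d\mu-C'\sigma .
$$
Fix $\sigma$ so small that the right side is positive on $Z$.

Suppose that (9) were nonpositive at points $\varphi_l\to\varphi$, with $\theta_l\to0$. Then $\beta_0(\varphi)=0$. Drop the term $\beta_0(\varphi_l)\ge0$, divide by $\theta_l$, and apply Fatou's lemma to the Poisson kernel. This gives $0\ge\int\psi_\sigma\,d\mu$, a contradiction. Hence $\nu_\theta$ is a probability for small $\theta$. Its Fourier coefficients tend to $\int M_0^n\,d\mu$, which proves weak convergence.

For the comparison, put $T=M_\theta\circ M_{\theta'}^{-1}$. This map is within $O(\delta\theta)$ of the identity, so for small $\delta$ we have $|T|\le e^{\sigma\theta/4}$ on the unit disc. In $d_n=\int M_\theta^n\,d(\nu_\theta-\nu_{\theta'})$ the contributions of $\mu_0$ cancel exactly, leaving
$$
d_n=m_n(\theta)\mathbf 1_{n\le1/\theta}-\int T(e^{i\varphi})^n\beta_{\theta'}(\varphi)\frac{d\varphi}{2\pi}.
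$$
For $n\ge\theta^{-1/2}$, (10) gives $|d_n|\le C_An^{-A}e^{n\sigma\theta/4}$.

For $n<\theta^{-1/2}$, the last integral equals $\int T_n(M_{\theta'}(k))h(k)\,dk$, where $T_n$ is the Taylor polynomial of $T^n$ of degree $\lfloor1/\theta'\rfloor$. We have $|T|\le3$ on $|y|\le2$, and $|M_{\theta'}|\le3/2$ on the real axis. Hence $|d_n|\le C3^n(3/4)^{1/\theta}$.

The swept laws differ by at most $2\sum_{n\ge1}e^{-n\sigma\theta/2}|d_n|$, which is smaller than any power of $\theta$. ∎

The existence of $\Gamma$ follows by combining the two lemmas. For later use we also subtract $i\eta$ from every spring, with $0\le\eta\le1$. Let $\theta_l=(1-\delta)^l\theta_0$, and let $\Gamma_L^{(l)}(\eta)$ be the stiffness for the shifted law $\nu_{\theta_l}$.

For complex $\eta$ within $\theta_l^2$ of $[0,1]$, the disc $\Delta_{\theta_l}^+-i\eta$ satisfies the hypotheses of Lemma 1, provided $\theta_0$ is small. Its parameters obey $|k_0|\le C/\theta_l$ and $1-r\ge\theta_l^2/C$. Thus (5), Lemma 2 and Cauchy's estimates give, for all $m$ and $A$,
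$$
\big\|\Gamma_L^{(l+1)}-\Gamma_L^{(l)}\big\|_{C^m[0,1]}\le C_{m,A}\,\theta_l^A,\qquad\text{uniformly in }L,p,z. \tag{12}
$$

For $\eta\in[0,1]$, the numerical range of $\mathcal H$ lies in $\mathrm{Im}(e^{-i\theta_l}\,\cdot)\le0$, so all these resolvents are bounded by $C/|z|$. At fixed $L,p,z$, weak convergence therefore identifies $\lim_l\Gamma_L^{(l)}$ with the stiffness $\Gamma_L(p,z;\eta)$ of the original springs $K-i\eta$. At fixed $l$, Lemma 1 and Vitali's theorem give a long-wavelength limit, with all derivatives in $\eta$. By (12) the two limits can be exchanged:
$$
\Gamma_L(p,z;\cdot)\longrightarrow\Gamma(\cdot)\quad\text{in }C^m[0,1]\text{ for every }m. \tag{13}
$$

Put $\Gamma=\Gamma(0)$. Since $S$ is a probability, $\mathrm{Im}(1/G)\ge\mathrm{Im}\,z$, whence $\gamma\ge0$. For $y$ in the sector, (1) gives $E_0G(p,E_0y)\to(y-\Gamma)^{-1}$. The continuity theorem for Stieltjes transforms then yields (2), once we know that $\gamma>0$.

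The damping can be traced to the $n=2D$ springs attached to one site, which we call a *star*. When they all vanish the site is free, so arbitrarily weak springs can resonate at zero energy. We must exclude that these resonances decouple from the wave.

**Lemma 3.** *Let $v=P/Q$ be a real rational map from $\mathbb R^n$ to $\mathbb R^n$, where $Q$ is affine in each variable. Put $B(a,a')=\sum_i(a_i-a_i')v_i(a)v_i(a')$, and suppose that, as rational identities,*
$$
\sum_ia_iv_i(a)=0,\qquad B(a,a')+B(a',a'')+B(a'',a)=0. \tag{14}
$$
*If $v$ has no pole on almost every axis-parallel segment across some open cube centred at $0$, then $v\equiv0$.*

*Proof.* Cancel the factors common to $Q$ and all the $P_j$. Suppose that an irreducible factor $Q_1$ of $Q$ vanishes at $0$. It is affine in each variable, hence harmonic, so it takes both signs in the cube. Changing one coordinate at a time, we find an open set of parallel segments on which $Q_1$ changes sign.

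On almost all of these segments, every $P_j$ vanishes at the root of $Q_1$. The root is a rational function of the other coordinates, so this vanishing holds identically. Gauss's lemma then shows that $Q_1$ divides every $P_j$, a contradiction.

Thus $v$ is regular at $0$, and the first identity gives $v(0)=0$. Taking $a''=0$ in the second gives $B\equiv0$. Letting $a'\to a$ along direction $i$ gives $v_i(a)^2=0$. ∎

Suppose now that $h(0)>0$ but $\gamma=0$. We first construct an almost real static response with bounded mean square. Take $p=(2\pi/L,0,\dots,0)$ and $\eta>0$. The matrix $\mathcal H_\eta=\mathcal H-i\eta\mathcal H^0$ is invertible on functions of zero sum, with a bound independent of $K$. We may therefore let $z\to0$ first in (13). Define
$$
U^\pm=\Gamma_L\nabla\mathcal H_\eta^{-1}s^\pm,\qquad s^\pm(x)=\mp i\sqrt{E_0}\,e^{\pm ip\cdot x}.
$$
By (1) and the symmetry of $\mathcal H_\eta$, we have $\overline{\mathcal H_\eta^{-1}}s^\pm=s^\pm/(E_0\Gamma_L)$. Taking the imaginary part of the energy, and differentiating in $\eta$, gives respectively
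$$
\sum_j\overline{|U^\pm_{(x,j)}|^2}=-\frac{\mathrm{Im}\,\Gamma_L}\eta,\qquad\sum_j\overline{U^+_{(x,j)}U^-_{(x,j)}}=i\,\partial_\eta\Gamma_L .
$$

Let $L\to\infty$ and then $\eta\to0$. Since $\Gamma(0)$ is real, (13) shows that the first quantity and the real part of the second have the same finite limit, $-\mathrm{Im}\,\Gamma'(0)$. Hence $U^+-(U^-)^*\to0$ in mean square along a suitable sequence $(L,\eta)$. Along it, the field
$$
U=\tfrac12(U^++U^-)=\nabla\mathcal H_\eta^{-1}s,\qquad s(x)=\Gamma_L\sqrt{E_0}\,\sin(p\cdot x),
$$
satisfies, on every fixed link,
$$
\overline{|U_e|^2}\le C,\qquad\overline{|\mathrm{Im}\,U_e|^2}\to0,\qquad\overline{U_{(x,j)}}\to\delta_{j1}. \tag{15}
$$

Let $a\in\mathbb R^n$ be the springs of the star at the origin, and let $v_i$ be the values of $U$ on its links, oriented outwards. Freeze all other springs. By Cramer's rule, $v=P/Q$ with complex polynomials affine in each $a_i$. The equation at the origin reads $\sum_i(a_i-i\eta)v_i=0$. The second identity in (14) holds exactly, because
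$$
B(a,a')=s^T\mathcal H_\eta(a')^{-1}s-s^T\mathcal H_\eta(a)^{-1}s .
$$

Let $\mathcal A$ be the set of atoms of $\mu$. We claim that
$$
v_i\,\mathbf 1_{a_i\notin\mathcal A}\to0\quad\text{in probability}. \tag{16}
$$
If not, (15) and Markov's inequality let us choose a subsequence, some $\epsilon>0$ and frozen exterior springs for which
$$
\int|v|^2d\mu^n\le C,\qquad\int|\mathrm{Im}\,v|^2d\mu^n\to0,\qquad\mu^n\{|v_i|>\epsilon,\ a_i\notin\mathcal A\}\ge\epsilon. \tag{17}
$$
Normalize the coefficient vector of $(P,Q)$ and pass to a convergent subsequence. The limit $Q_\infty$ is not zero, since $\|P\|_{L^1(\mu^n)}\le C\|Q\|_{L^2(\mu^n)}$ would otherwise force $P_\infty=0$ too.

The limit $v_\infty=P_\infty/Q_\infty$ satisfies (14). Because $h(0)>0$, Fatou's lemma shows that it is real and square integrable on a cube around $0$. Taking real or imaginary parts, we may represent it by real polynomials. Square integrability excludes poles on almost every segment, so Lemma 3 gives $v_\infty\equiv0$.

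Fix $a''$ with $Q_\infty(a'')\ne0$, so that $v(a'')\to0$. Draw $a$ from $\mu^n$, and obtain $a'$ by resampling $a_i$ alone. The second identity in (14) and the first bound in (17) give
$$
(a_i-a_i')\,v_i(a)\,v_i(a')\to0\quad\text{in }L^1 .
$$
On $\{a_i\notin\mathcal A\}$ we have $a_i\ne a_i'$ almost surely, so $v_i(a)v_i(a')\to0$ in probability there. But by Jensen's inequality, the last event in (17) occurs for both $a$ and $a'$ with probability at least $\epsilon^2$. This contradiction proves (16).

Now regard each $U_e$ as a function of the springs of $\mathbb Z^D$, and take weak $L^2$ limits along a subsequence. Testing against bounded local functions shows that the limit field $U$ is stationary and curl-free, has mean $\delta_{j1}$, and solves $\nabla^*KU=0$. By (16), it vanishes on every link whose spring is not an atom.

For $k_*\in\mathcal A$, let $\tilde K_e=K_e$ if $K_e\in\mathcal A$, and $\tilde K_e=k_*$ otherwise. Then $\nabla^*\tilde KU=0$, and by (a) the new springs lie in a compact subset of $(0,\infty)$. For such springs on an ergodic probability space, there is exactly one stationary, square-integrable, curl-free solution with a given mean [14]. Hence $U$ is a function of $\tilde K$ alone.

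Given $\tilde K$ with $\tilde K_e=k_*$, the event $K_e\notin\mathcal A$ has positive probability. Therefore $U_e$ also vanishes when $K_e=k_*$. This holds for each of the countably many atoms, so $U=0$, which contradicts its mean. Theorem 1 is proved.

We turn to dilute defects. By (11) for $h_1$, the integral in (b), multiplied by $1+t^2$, is at least $(1-\rho)/2-C\rho$. Thus (b) holds up to some $\rho_0\in(0,1)$. The construction (9) is affine in $\rho$, so the constants chosen for $\rho_0$ work on all of $[0,\rho_0]$.

To control derivatives in $\rho$, write the swept densities of Lemma 2 as $1+2\,\mathrm{Re}\sum_{m\ge1}c_m(\rho)e^{-im\varphi}$. By the lower bound for the Poisson kernel, they are at least $\theta/C$. The $c_m$ are affine in $\rho$, with $|c_m'|\le Ce^{-m\sigma\theta/4}$. The same formula therefore defines probabilities for complex $\rho$ within $\theta^3$ of $[0,\rho_0]$. For these, $G$ is a polynomial in $\rho$, and the $O(\theta^A)$ comparison persists. Hence (12) and (13) also hold for derivatives in $\rho$.

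It follows that $\Gamma(\rho)$ is smooth and that its Taylor coefficients are the limits of those of $\Gamma_L$. These can be read from
$$
G=\sum_F\rho^{|F|}\sum_{F'\subset F}(-1)^{|F\setminus F'|}\,G_{F'}, \tag{18}
$$
where $G_F$ is the averaged propagator with defects exactly on the set of links $F$. At first order, the rank-one resolvent formula gives
$$
\partial_\rho\Gamma_L\big|_{\rho=0}=\int\frac{(k-1)\,d\mu_1(k)}{1+(k-1)g},\qquad g=\frac1{DV}\sum_q\frac{E_0(q)}{E_0(q)-z}.
$$
Here $g\to1/D$ and $\mathrm{Im}\,g>0$. The pole tends to $k=1-D$, where $\mu_1$ is smooth, and the Plemelj formula gives (3).

It remains to prove (4). Removing at most $2D$ links disconnects $\mathbb Z^D$ only if they form a star. For any other such set $F$, the ends of each removed link are joined by a detour of uniformly bounded length. Otherwise a diagonal limit would produce a disconnecting set that is not a star. On all large tori we thus have
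$$
\sum_{e\in F}|\nabla_eu|^2\le C_D\sum_{e\notin F}|\nabla_eu|^2,\qquad C_D\ge1 .
$$
Take $\kappa_D=1/(2C_D)$. With defects on such an $F$, we get $\mathcal H\ge\mathcal H^0/(2+2C_D)$, so $G_F$ has a real limit at $z=0$.

By (18), the Taylor coefficients of $\gamma$ vanish below order $2D$, and only the $V$ stars contribute at that order. With $p=(2\pi/L,0,\dots,0)$, the coefficient is
$$
C_*=\lim_{L\to\infty}\liminf_{z\to0}\int\mathrm{Im}\,Y(a)\,d\mu_1^n(a),\qquad Y(a)=VE_0\langle p|(\mathcal H(a)-z)^{-1}|p\rangle, \tag{19}
$$
where $\mathcal H(a)$ is the crystal with one star of springs $a$. The integrand is nonnegative.

Let $\alpha=\mathrm{diag}(a_i-1)$, and let $\hat g$ be the restriction of $\Pi_\infty$ to the outward-oriented star. Let $\xi_i$ be the first Cartesian component of the direction of link $i$. The finite-rank resolvent formula shows that, as $z\to0$ and then $L\to\infty$, the rational function $V-Y$ converges coefficientwise to
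$$
W(a)=\xi^T\alpha\,v(a),\qquad v(a)=(1+\hat g\alpha)^{-1}\xi .
$$
The vector $(1,\dots,1)$ is a gradient, so it is fixed by $\hat g$, and it is orthogonal to $\xi$. This gives the first identity in (14). The second follows from $W(a)-W(a')=B(a,a')$.

Since $v=\xi\ne0$ at $\alpha=0$, Lemma 3 forces poles inside any cube around $0$. We choose one on which $\prod_i h_1(a_i)>0$. For some direction $i$ and a positive-measure set of segments, $v$ has a pole at a point $a_i=a_*$. Along such a segment, with $a'$ a fixed regular point, $v(a)-v(a')$ is a fixed vector times $(a_i-a_i')v_i(a)$. So $v_i$ itself has the pole. As $W$ is a ratio of affine functions of $a_i$ and $\partial_iW=v_i^2$,
$$
W=W_0-\frac J{a_i-a_*},\qquad J>0 .
$$

The pole and residue of $Y$ converge to $a_*$ and $J$, and its constant term is real at $z=0$. By the Plemelj formula, $\int\mathrm{Im}\,Y\,h_1(a_i)\,da_i$ tends to $\pi Jh_1(a_*)>0$. Fatou's lemma in the remaining springs now gives $C_*>0$ in (19). Theorem 2 is proved.

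In summary, under (a) and (b) the self-energy is $E_0(p)[\Gamma-1+o(1)]$ in the long-wavelength limit, which is the form that the approximations of Ref. [2] give. When $h(0)>0$, the line is a Lorentzian of half-width $\gamma E_0(p)$ with $\gamma>0$. On the positive spectrum, this means a width in frequency linear in $|p|$. For bounded defects as in (4), the static CPA equation has a real solution near $1$ at small $\rho$, by the implicit function theorem. That undamped phase is therefore spurious, as the simulations of Ref. [2] suggested. In three dimensions the missing damping is of order exactly $\rho^6$. The limit (2) describes the line at any resolution proportional to $p^2$, and is not a pointwise statement. Our proof does not cover a defect density with a sharp jump at a negative spring constant, nor does it address the Rayleigh rate of stable solids.

---

[1] W. Schirmacher, G. Diezemann and C. Ganter, Phys. Rev. Lett. **81**, 136 (1998).

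[2] V. Martín-Mayor, G. Parisi and P. Verrocchio, *The dynamical structure factor in disordered systems*, arXiv:cond-mat/9911462.

[3] S. N. Taraskin and S. R. Elliott, Phys. Rev. B **65**, 052201 (2002).

[4] S. Mossa, T. Bryk, G. Ruocco and W. Schirmacher, arXiv:2302.02681.

[5] A. Benoit and A. Gloria, Ann. Sci. Éc. Norm. Supér. **52**, 703 (2019); M. Duerinckx, A. Gloria and M. Ruf, arXiv:2303.07684.

[6] J. Bourgain, J. Stat. Phys. **172**, 314 (2018).

[7] M. Bhagwati and M. Lemm, arXiv:2612.20372.

[8] M. Duerinckx and A. Gloria, Arch. Ration. Mech. Anal. **220**, 297 (2016).

[9] R. Bunoiu and K. Ramdani, Commun. Math. Sci. **14**, 1137 (2016); T. Dang, Y. Gorb and S. Jiménez Bolaños, arXiv:2608.05077.

[10] A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).

[11] G. Bouchitté, C. Bourel and L. Manca, ESAIM Control Optim. Calc. Var. **21**, 217 (2015).

[12] P. Lloyd, J. Phys. C **2**, 1717 (1969).

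[13] L. L. Salcedo, arXiv:hep-lat/9607044; D. Weingarten, Phys. Rev. Lett. **89**, 240201 (2002); E. Seiler and J. Wosiek, arXiv:1702.06012.

[14] R. Künnemann, Commun. Math. Phys. **90**, 27 (1983); M. Biskup, Probab. Surv. **8**, 294 (2011).
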